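\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\lm}{\mathsf{l}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pd}[1]{\tfrac{\partial}{\partial #1}}
\DeclareMathOperator{\Kap}{Kap}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}
\theoremstyle{plain}
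\newtheorem{Thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}

\begin{document}

\title{When is a Kapranov sh Leibniz algebra an sh Lie algebra?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Liu and Xiang attached an sh Leibniz algebra to every dg module valued derivation of a commutative dg algebra. We characterize the algebras obtained in this way by the vanishing of one cohomology class, and we determine when two derivations give the same algebra. We then prove that, for modules of finite rank, such an algebra is isomorphic to an sh Lie algebra if and only if the derivation comes from a dg Lie pair after a split extension of the base. It is a retract of an sh Lie algebra if and only if its underlying anchored module is a direct summand of a dg Lie algebroid. Explicit examples show that these two properties differ and that the extension of the base cannot be avoided.
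\emph{MSC class}: 16E45, 17A32, 17B55.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Atiyah classes are a basic source of higher brackets in geometry. Kapranov~\cite{Kap} showed that the covariant derivatives of the curvature of a K\"ahler manifold define an $L_\infty$ algebra on the shifted Dolbeault complex of its tangent bundle. For a Lie pair, Chen, Sti\'enon and Xu~\cite{CSX} found that the same procedure gives brackets which need not be symmetric. They form a Leibniz$_\infty[1]$ algebra, the shifted version of an sh (strongly homotopy) Leibniz algebra.

Chen, Liu and Xiang~\cite{CLX} isolated the input that this procedure requires. It consists of a commutative differential graded algebra (cdga) $\A$, a dg $\A$-module $\Omega$, and a derivation $\delta:\A\to\Omega$ commuting with the differentials. Put $\B=\Omega^\vee$, with differential $\partial$ and anchor $\rho:\B\to\Der(\A)$, $\rho(b)=\iota_b\circ\delta$. A $\delta$-connection $\nabla$ on $\B$ determines the following brackets:
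\begin{itemize}
\item $\R_1=\partial$;
\item $\R_2(b,-)=\nabla_{\partial b}-[\partial,\nabla_b]$, the twisted Atiyah cocycle;
\item $\R_{n+1}(b,-)=(-1)^{\abs b}[\nabla_b,\R_n]$ for $n\geq2$.
\end{itemize}
According to \cite[Theorems 1.1 and 1.2]{CLX}, they make $\B$ a Leibniz$_\infty[1]$ $\A$-algebra $\Kap(\delta)$, the construction is functorial, and homotopic derivations give isomorphic algebras.

Two problems remain. The first is to identify the algebras that occur, and to replace homotopy by a necessary and sufficient condition. The second, raised in \cite[Section 4]{CLX}, is to turn $\Kap(\delta)$ into an $L_\infty[1]$ algebra, that is, to make all its brackets graded symmetric. Poincar\'e--Birkhoff--Witt maps give $L_\infty[1]$ algebras for Lie pairs (Laurent-Gengoux, Sti\'enon and Xu~\cite{LSX}), for dg manifolds (Mehta, Sti\'enon and Xu~\cite{MSX}) and for dg Lie algebroids (Bandiera, Seol, Sti\'enon and Xu~\cite{BSSX}). All these constructions start from a Lie bracket, which a general derivation does not provide.

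We solve both problems. In this introduction $\Omega$ is finitely generated and projective as a graded module, as in the geometric examples of~\cite{CLX}. All morphisms are $\A$-multilinear Leibniz$_\infty[1]$ morphisms. An \emph{isotopy} is a morphism whose first component is the identity. Every isomorphism is an isotopy followed by a linear isomorphism.

Our first result is the exact form of the invariance theorem of~\cite{CLX}.

\begin{Thm}\label{Thm:A}
Let $Q$ be any Leibniz$_\infty[1]$ $\A$-algebra structure on the dg module $\B$, and let $\dd$ be its deformation complex. There is a canonical class
\[
\kappa_\delta(Q)\in H^1\big(\Hom_\A(\B,\dd)\big)
\]
which vanishes if and only if $Q$ is isotopic to $\Kap(\delta)$. For two $\Omega$-valued dg derivations, $\Kap(\delta)$ and $\Kap(\delta')$ are isotopic if and only if the Kodaira--Spencer class of $\Kap(\delta)$ along $\delta'-\delta$ vanishes.
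\end{Thm}

For the second problem we need three conditions on $\delta$.

\begin{Def}\label{Def:types}
We say that $\delta$ is of \emph{summand type} if there is a dg Lie algebroid $L$ over $\A$ with a decomposition $L=\B\oplus K$ into dg $\A$-modules such that the anchor of $L$ restricts to $\rho$. If $K$ can be chosen to be a Lie subalgebroid, $\delta$ is of \emph{Lie pair type}.

A \emph{split extension} of $\delta$ consists of a cdga morphism $i:\A\to\A'$ which has a left inverse, and a dg derivation $\delta':\A'\to\A'\otimes_\A\Omega$ with $\delta'(i(a))=1\otimes\delta(a)$. We say that $\delta$ is \emph{stably of Lie pair type} if it has a split extension of Lie pair type.
\end{Def}

The left inverse of $i$ is a cdga morphism, but it need not respect the derivations. Our main result says that, up to such extensions, Lie pairs are the only source of symmetric brackets.

\begin{Thm}\label{Thm:B}
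The algebra $\Kap(\delta)$ is isomorphic to an $L_\infty[1]$ $\A$-algebra if and only if $\delta$ is stably of Lie pair type.
\end{Thm}

It suffices to test one canonical extension, the jet extension of Section~\ref{Sec:jets}. If extra summands are allowed, the problem becomes linear. Let $\Lie(\B)$ be the free graded Lie $\A$-algebra on $\B$, with the differential induced by the brackets $\R_n$ (see Section~\ref{Sec:retracts}).

\begin{Thm}\label{Thm:C}
The following are equivalent:
\begin{enumerate}
\item $\delta$ is of summand type;
\item $\Kap(\delta)\times V$ is isomorphic to an $L_\infty[1]$ $\A$-algebra for some Leibniz$_\infty[1]$ $\A$-algebra $V$;
\item $\Kap(\delta)$ is a retract of an $L_\infty[1]$ $\A$-algebra;
\item $\B$ is a dg direct summand of $\Lie(\B)$, that is, the class of $\sum_{n\geq2}\R_n$ in $H^1\big(\Hom_\A(\Lie(\B)/\B,\B)\big)$ vanishes.
\end{enumerate}
\end{Thm}

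One might hope for a simpler criterion in Theorem~\ref{Thm:B}. The three natural candidates fail.

\begin{Thm}\label{Thm:D}
Over cdgas that are finitely generated and free as graded commutative algebras, there exist:
\begin{enumerate}
\item for each $n\geq2$, a dg derivation such that $\R_1,\dots,\R_{n-1}$ are symmetric, but $\Kap(\delta)$ is not even a retract of an $L_\infty[1]$ $\A$-algebra;
\item a dg derivation, not of Lie pair type, such that $\Kap(\delta)$ is isomorphic to an $L_\infty[1]$ $\A$-algebra;
\item a dg derivation of summand type such that $\Kap(\delta)$ is not isomorphic to an $L_\infty[1]$ $\A$-algebra.
\end{enumerate}
\end{Thm}

The proofs rest on rewriting the recursion for $\R_n$ as one commutation relation with the operators $b\otimes(-)+\nabla_b$ on the tensor algebra of $\B$. These operators are familiar from Gavrilov's work on higher covariant derivatives and from post-Lie algebras (see~\cite{AEMM}). Theorem~\ref{Thm:A} is close in spirit to the splitting criterion for linearizability of $L_\infty[1]$ algebras, due to Bandiera and extended over cdgas in~\cite{BSSX}; the Leibniz analogue of that criterion is the case $\delta=0$. We also use Fedosov's iteration in the form given by Sti\'enon and Xu~\cite{SX}, and Kapranov's free Lie algebroids and formal path groupoids~\cite{KapFree}.

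The paper is organized as follows. Section~\ref{Sec:frames} fixes notation and proves Theorem~\ref{Thm:A}. Section~\ref{Sec:Lie} proves Theorems~\ref{Thm:B} and~\ref{Thm:C}. Section~\ref{Sec:examples} gives the examples for Theorem~\ref{Thm:D}, and Section~\ref{Sec:open} lists some remaining questions.

\section{Frames and the Kapranov functor}\label{Sec:frames}

\subsection{Conventions}
We work over a field $\K$ of characteristic zero. Brackets of operators are graded commutators, and $\pm$ denotes a Koszul sign. Tensor, symmetric and exterior powers are taken over the cdga $(\A,d)$. Differentials of dg modules are written $\partial$.

An \emph{anchored module} is a dg $\A$-module $\B$, projective as a graded module, with a dg module morphism $\rho:\B\to\Der(\A)$. For finitely generated $\B$ this is the same as a dg derivation with values in $\B^\vee$. We allow $\B$ to have any rank except in Section~\ref{Sec:jets}, and we also write $\Kap(\B)$ for $\Kap(\delta)$. A dg Lie algebroid over $\A$ means a dg Lie--Rinehart algebra; it need not be projective or finitely generated.

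An operator $D$ on an $\A$-module $\E$ has \emph{symbol} $\sigma\in\Der(\A)$ if
\[
D(ae)=\sigma(a)e+(-1)^{\abs D\abs a}aD(e).
\]
A \emph{$\B$-connection} (or $\delta$-connection) on $\E$ is a degree zero $\A$-linear assignment $b\mapsto\nabla_b$ of operators with symbol $\rho(b)$. Connections exist on projective modules. An $\A$-linear map is \emph{horizontal} if it graded commutes with the given connections.

\subsection{Coderivations}
We recall the coalgebraic description of Leibniz$_\infty[1]$ algebras~\cite{AP}. Its formulas are combinatorial and hold over $\A$.

Let $T=T(\B)=\bigoplus_{n\geq0}\B^{\otimes n}$ and $\bar T=\bigoplus_{n\geq1}\B^{\otimes n}$, and let $p:T\to\B$ be the projection. We write tensors as words. Let $\Delta$ be the multiplicative coproduct on $T$ for which $\B$ is primitive, with counit $\varepsilon$. Put
\[
\Delta_\succ:\bar T\to T\otimes\bar T,\qquad \Delta_\succ(wb)=\Delta(w)\,(1\otimes b).
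\]
On $\bar T$, the coproduct $\Delta$ is the sum of $\Delta_\succ$ and its flip.

Let $\X=\X(\B)$ be the $\A$-module of operators $D$ on $T$ which have a symbol and satisfy
\[
D(1)\in\B,\qquad D(\bar T)\subset\bar T,\qquad \Delta_\succ D=(D\otimes1+1\otimes D)\Delta_\succ\ \text{ on }\bar T.
\]
These are also coderivations of $\Delta$. Such a $D$ is determined by its symbol $\sigma$ and its \emph{coefficients} $D_n=pD|_{\B^{\otimes n}}$, $n\geq0$:
\begin{equation}\label{Eq:coder}
D(b_1\cdots b_n)=D(1)\,b_1\cdots b_n+\sum_{k=1}^n\ \sum_{I\sqcup I'=\{1,\dots,k-1\}}\pm\, b_I\,D_{\abs{I'}+1}(b_{I'},b_k)\,b_{k+1}\cdots b_n .
\end{equation}
The coefficients can be prescribed freely, provided that $D_1$ has symbol $\sigma$ and the others are $\A$-linear. For instance, the left multiplication $\lm_b(w)=bw$ lies in $\X$. So does a covariant derivative $\nabla_b$, extended to $T$ as a derivation.

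Let $\X_0=\{D\in\X: D(1)=0\}$, and let $\dd\subset\X_0$ consist of the elements with symbol zero. Elements of $\X_0$ do not increase the length of words, and $[\X_0,\X]\subset\X$.

A Leibniz$_\infty[1]$ $\A$-algebra structure on $(\B,\partial)$ is a degree one element $Q\in\X_0$ with symbol $d$ such that $Q_1=\partial$ and $Q^2=0$. Its brackets are the $Q_n$. The operator $[Q,-]$ makes $\X$, $\X_0$ and $\dd$ into dg $\A$-modules, and $\dd$ is the \emph{deformation complex} of $Q$.

A degree zero $\A$-linear map $f=\{f_n\}:\bar T(\B)\to\B'$ extends uniquely to an $\A$-linear map $\hat f:T(\B)\to T(\B')$ which preserves $1$, $\bar T$ and $\Delta_\succ$ and satisfies $p\hat f=f$. It is a morphism if $\hat fQ=Q'\hat f$. When $\B'=\B$ and $f_1=\id$, the map $\hat f$ is invertible, and conjugation by it preserves $\X$, symbols and values at $1$.

We call $D\in\X$ \emph{symmetric} if all its coefficients are graded symmetric. By~\eqref{Eq:coder}, it then descends to the symmetric coalgebra $S=S(\B)$. This identifies the symmetric elements of $\X$ with the graded Lie algebroid $\Y$ of all coderivations of $S$ having a symbol. The identification respects the commutator whenever one of the two elements kills $1$. An $L_\infty[1]$ $\A$-algebra structure is a symmetric $Q$.

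\subsection{Frames}

\begin{Def}
A \emph{frame} on an anchored module $\B$ is a degree zero $\A$-linear map $\D:\B\to\X$ such that $\D_b$ has symbol $\rho(b)$ and $\D_b(1)=b$. It is \emph{symmetric} if every $\D_b$ is symmetric. We write $\D_b=\lm_b+\D_b^0$ with $\D^0_b\in\X_0$.
\end{Def}

A connection $\nabla$ on $\B$ gives the symmetric frame $\D^\nabla_b=\lm_b+\nabla_b$. Frames form an affine space over $\Hom^0_\A(\B,\dd)$, and each frame is a $\B$-connection on $T$.

\begin{lem}\label{Lem:rigid}
Let $\D$ be a frame.
\begin{enumerate}
\item For any frame $\D'$ there is a unique $f:\bar T\to\B$ with $f_1=\id$ and $\hat f\D_b=\D'_b\hat f$ for all $b$.
\item For any module $\E$ with a $\B$-connection $\nabla$ and any $e\in\E$, there is a unique horizontal map $\tau:(T,\D)\to(\E,\nabla)$ with $\tau(1)=e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After applying $p$, the required identity reads
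\[
f_{n+1}(b,w)=p\D'_b\hat f(w)-p\hat f(\D^0_bw),\qquad w\in\B^{\otimes n}.
\]
For $n=0$ this says $f_1=\id$. The right side involves only $f_1,\dots,f_n$. It is $\A$-linear in $b$, and also in $w$ because the symbols cancel. So the recursion has a unique solution. The elements $\hat f\D_b\hat f^{-1}$ and $\D'_b$ of $\X$ then have the same symbol and coefficients, hence are equal.

(2) Horizontality means $\tau(bw)=(-1)^{\abs b\abs e}\nabla_b\tau(w)-\tau(\D^0_bw)$. For the same reasons, this defines $\tau$ uniquely by induction on the length.
\end{proof}

A \emph{symmetry} of $\B$ is an operator $\Xi$ on $\B$, with a symbol $\xi$, such that $\rho(\Xi b)=[\xi,\rho(b)]$ for all $b$. The differential $\partial$ is a symmetry.

\begin{lem}\label{Lem:sym}
Fix a frame $\D$. For each symmetry $\Xi$ with symbol $\xi$ there is a unique $\widetilde\Xi\in\X_0$ with symbol $\xi$ such that $[\widetilde\Xi,\D_b]=\D_{\Xi b}$ for all $b$. The map $\Xi\mapsto\widetilde\Xi$ preserves commutators. If $\D=\D^\nabla$, the coefficients of $\widetilde\partial$ are the brackets $\R_n$.
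\end{lem}

\begin{proof}
By Lemma~\ref{Lem:rigid}(1) we may assume $\D=\D^\nabla$. Both sides of the equation lie in $\X$ and have the same symbol. Comparing their coefficients gives
\[
\widetilde\Xi_1=\Xi,\qquad \widetilde\Xi_2(b,-)=\nabla_{\Xi b}-[\Xi,\nabla_b],\qquad \widetilde\Xi_{n+1}(b,-)=-[\widetilde\Xi_n,\nabla_b]\quad(n\geq2).
\]
The second expression is $\A$-bilinear because $\Xi$ is a symmetry, and the later ones are then $\A$-multilinear. This proves existence, uniqueness and the last assertion. Commutators are preserved by uniqueness and the Jacobi identity.
\end{proof}

Thus every frame determines a Leibniz$_\infty[1]$ structure $Q^\D=\widetilde\partial$, and $\Kap(\B)$ is the case $\D=\D^\nabla$. We say that $\D$ is \emph{compatible} with a structure $Q$ if $Q=Q^\D$, that is, if
\begin{equation}\label{Eq:Kap}
[Q,\D_b]=\D_{\partial b}\qquad\text{for all }b\in\B.
\end{equation}

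\subsection{Recognizing Kapranov algebras}
Let $Q$ be any Leibniz$_\infty[1]$ $\A$-algebra structure on $(\B,\partial)$, and let $\D$ be any frame. The map
\[
b\longmapsto[Q,\D_b]-\D_{\partial b}
\]
is the coboundary of $\D$ in $\Hom_\A(\B,\X)$. Its values have symbol $[d,\rho(b)]-\rho(\partial b)=0$, and they kill $1$. So it is a cocycle in $\Hom_\A(\B,\dd)$. Its class $\kappa_\delta(Q)$ does not depend on $\D$, and it vanishes exactly when $Q$ has a compatible frame.

Now let $\gamma$ be a second dg derivation with values in $\Omega$. Choose a degree zero $\A$-linear map $Y:\B\to\X_0$ such that $Y_b$ has symbol $\iota_b\circ\gamma$, for example a $\gamma$-connection. The \emph{Kodaira--Spencer class of $Q$ along $\gamma$} is
\[
\KS_\gamma(Q)=\big[\,b\mapsto[Q,Y_b]-Y_{\partial b}\,\big]\in H^1\big(\Hom_\A(\B,\dd)\big).
\]
It does not depend on $Y$, and it is linear in $\gamma$.

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
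By Lemma~\ref{Lem:rigid}(1), $f\mapsto\D=\hat f\D^\nabla\hat f^{-1}$ is a bijection from maps with $f_1=\id$ to frames. By the uniqueness in Lemma~\ref{Lem:sym}, $Q^\D=\hat fQ^{\D^\nabla}\hat f^{-1}$. Hence isotopies from $\Kap(\delta)$ to $Q$ correspond bijectively to frames compatible with $Q$. Such frames exist if and only if $\kappa_\delta(Q)=0$.

If $\D$ is a frame for $\delta$, then $\D+Y$ is a frame for $\delta+\gamma$. Therefore $\kappa_{\delta+\gamma}(Q)=\kappa_\delta(Q)+\KS_\gamma(Q)$. Taking $Q=Q^{\D^\nabla}$ and $\gamma=\delta'-\delta$ gives the second assertion.
\end{proof}

\begin{Rem}
If $\gamma$ is null-homotopic, lift the homotopy to a degree $-1$ map $H:\B\to\X_0$ and take $Y_b=[Q,H_b]+H_{\partial b}$. This gives $\KS_\gamma(Q)=0$ and recovers the homotopy invariance in~\cite{CLX}.
\end{Rem}

We shall use the following consequence twice.

\begin{Cor}\label{Cor:product}
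Let $\B=\B_1\oplus\B_2$ be a direct sum of anchored modules, and let $Q^1,Q^2$ be Kapranov structures on the summands. Suppose there are morphisms of dg $\A$-modules
\[
Y^1:\B_2\to\big(\X_0(\B_1),[Q^1,-]\big),\qquad Y^2:\B_1\to\big(\X_0(\B_2),[Q^2,-]\big)
\]
whose symbols are the anchors. Then $\Kap(\B)$ is isotopic to $\Kap(\B_1)\times\Kap(\B_2)$.
\end{Cor}

\begin{proof}
Let $\pi_j:T(\B)\to T(\B_j)$ be the projections. Given $D^j\in\X(\B_j)$ with a common symbol, define $D=D^1\times D^2\in\X(\B)$ by this symbol and $pD=pD^1\pi_1+pD^2\pi_2$. By~\eqref{Eq:coder}, it is the unique element of $\X(\B)$ with $\pi_jD=D^j\pi_j$ for $j=1,2$. So this operation respects commutators with $Q^1\times Q^2$. If $\D^j$ is compatible with $Q^j$, then
\[
\D_{b_1+b_2}=(\D^1_{b_1}+Y^1_{b_2})\times(Y^2_{b_1}+\D^2_{b_2})
\]
is a frame compatible with the product structure $Q^1\times Q^2$. Apply Theorem~\ref{Thm:A}.
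\end{proof}

\section{From Leibniz$_\infty[1]$ algebras to $L_\infty[1]$ algebras}\label{Sec:Lie}

\subsection{Dg Lie pairs}

\begin{prop}\label{Prop:pair}
An anchored module $\B$ is of Lie pair type if and only if it has a symmetric frame $\D$ such that $Q^\D$ is symmetric. In that case $\Kap(\B)$ is isotopic to an $L_\infty[1]$ $\A$-algebra.
\end{prop}

\begin{proof}
The last assertion follows from Theorem~\ref{Thm:A}.

Suppose that $\D$ and $Q=Q^\D$ are symmetric. Then $L=(\Y,[Q,-])$ is a dg Lie algebroid, and the elements killing $1$ form a dg Lie subalgebroid $K$. By~\eqref{Eq:Kap}, $\D$ embeds $\B$ as a dg complement of $K$, and it preserves anchors.

Conversely, let $L=\B\oplus K$ with $K$ a dg Lie subalgebroid. We use Fedosov's iteration (compare~\cite{SX}). First we make the differential inner. Let $L^+=L\oplus\A\mathbf d$ be the graded Lie algebroid in which $\mathbf d$ has degree one and anchor $d$, with $[\mathbf d,x]=\partial x$ for $x\in L$ and $[\mathbf d,\mathbf d]=0$. Then $K^+=K\oplus\A\mathbf d$ is a subalgebroid. Write $x\mapsto\bar x$ for the projection $L^+\to\B$ along $K^+$.

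Consider degree zero $\A$-linear maps $Y:L^+\to\Y$ which preserve anchors and satisfy $Y_x(1)=\bar x$. They exist, since $\B$ has an $L^+$-connection. The curvature
\[
E(x,y)=[Y_x,Y_y]-Y_{[x,y]}
\]
is $\A$-bilinear and has symbol zero. Its coefficients are $\A$-linear maps $E_n:\wedge^2L^+\otimes S^n\B\to\B$. We claim that $Y$ can be chosen with $E=0$.

Let $\mathsf k:\wedge^qL^+\otimes S^n\B\to\wedge^{q-1}L^+\otimes S^{n+1}\B$ be the Koszul differential of $x\mapsto\bar x$. We have
\[
\wedge L^+\otimes S\B=\wedge K^+\otimes(\wedge\B\otimes S\B).
\]
By the Euler homotopy, this complex is the direct sum of $\wedge K^+$ and a contractible complex of $\A$-modules.

Assume that $E_m=0$ for $m<n$. If $n\geq1$, take the coefficient of arity $n-1$ in the Bianchi identity
\[
\sum_{\mathrm{cyclic}}\pm\big([Y_x,E(y,z)]-E([x,y],z)\big)=0.
\]
Only the length-increasing part of $Y_x$, which is multiplication by $\bar x$, contributes. We obtain $E_n\circ\mathsf k=0$. If $n=0$, then $E_0$ vanishes on $\wedge^2K^+$, because $K^+$ is a subalgebroid. In both cases $E_n$ is a cocycle on the contractible summand. Hence $E_n=\gamma\circ\mathsf k$ for some $\gamma:L^+\otimes S^{n+1}\B\to\B$.

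Adding $\gamma$ to the coefficient of arity $n+1$ of $Y$ leaves $E_m$ unchanged for $m<n$. It changes $E_n(x,y)(w)$ by
\[
\gamma_x(\bar yw)-(-1)^{\abs x\abs y}\gamma_y(\bar xw),
\]
which is $\gamma\circ\mathsf k$ up to an overall sign. So we can arrange $E_n=0$. Each coefficient of $Y$ is changed only once, and the claim follows.

For a flat $Y$ put $Q=Y_{\mathbf d}$ and $\D=Y|_\B$. Then $\D$ is a symmetric frame, $Q$ is symmetric with symbol $d$, $Q(1)=0$, and $[Q,\D_b]=Y_{[\mathbf d,b]}=\D_{\partial b}$. Hence $Q=Q^\D$.
\end{proof}

This gives an obstruction theory with small coefficient modules. Put
\[
M_{n+1}=\ker(\B\otimes S^n\B\to S^{n+1}\B),\qquad n\geq1.
\]

\begin{Cor}
Let $\D$ be a symmetric frame such that the coefficients $Q_1,\dots,Q_n$ of $Q=Q^\D$ are symmetric. Then $Q_{n+1}$ defines a class in $H^1(\Hom_\A(M_{n+1},\B))$. It vanishes if and only if $Q_{n+1}$ can be made symmetric by a symmetric change of the coefficient of arity $n$ of $\D$. In particular, if all these cohomology groups vanish, then $\B$ is of Lie pair type.
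\end{Cor}

\begin{proof}
By~\eqref{Eq:Kap}, for $w\in\B^{\otimes n}$,
\[
Q_{n+1}(b,w)=p\D_{\partial b}(w)-p[Q,\D^0_b](w).
\]
This is symmetric in $w$. Since $Q^2=0$, the coboundary $\partial(Q_{n+1})$ is expressed through $Q_2,\dots,Q_n$ and is symmetric. So $Q_{n+1}$ restricts to a cocycle on $M_{n+1}$. Adding $\gamma:\B\otimes S^n\B\to\B$ to $\D$ fixes $Q_1,\dots,Q_n$ and changes $Q_{n+1}$ by $-\partial(\gamma)$. As $M_{n+1}$ is a dg direct summand of $\B\otimes S^n\B$, the criterion follows. The last statement follows by induction, starting from $\D^\nabla$.
\end{proof}

For $n=1$ the class is the skew part of the twisted Atiyah class.

\subsection{The jet extension}\label{Sec:jets}
In this subsection $\B$ is finitely generated. Fix a frame $\D$ and let $Q=Q^\D$. Put $J=\Hom_\A(T,\A)$, with the product dual to $\Delta$ and the differential
\[
d_J\alpha=d\circ\alpha-(-1)^{\abs\alpha}\alpha\circ Q.
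\]
This cdga is a dg version of the algebra of functions on the formal path groupoid of~\cite{KapFree}. There are cdga morphisms $s:\A\to J$ and $\ev:J\to\A$, given by $s(a)=a\varepsilon$ and $\ev(\alpha)=\alpha(1)$.

Give $\A$ the connection $\rho$. By Lemma~\ref{Lem:rigid}(2), for $a\in\A$ and $b\in\B$ there are unique horizontal maps
\[
i(a):T\to\A,\quad i(a)(1)=a,\qquad\text{and}\qquad \rr_b:T\to T,\quad \rr_b(1)=b.
\]
Define $\rho'(b)\alpha=(-1)^{\abs b\abs\alpha}\alpha\circ\rr_b$ for $\alpha\in J$.

\begin{lem}\label{Lem:jets}
The map $i:\A\to J$ is a cdga morphism with $\ev\circ i=\id$. The map $\rho'$ extends to an anchor on $\B'=J\otimes_i\B$ which defines a split extension of $\delta$. Each $\rho'(b)$ kills $s(\A)$.
\end{lem}

\begin{proof}
The maps $\Delta$ and $\varepsilon$ are horizontal. By~\eqref{Eq:Kap} and $[d,\rho(b)]=\rho(\partial b)$, the coboundary of a horizontal map $T\to\A$ or $T\to T$ is horizontal. Two horizontal maps on $T$ which agree at $1$ are equal. It follows that $i$ is a cdga morphism, and that
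\begin{align*}
\Delta\rr_b&=(\rr_b\otimes1+1\otimes\rr_b)\Delta, & \rr_{ab}&=(i(a)\otimes\rr_b)\Delta,\\
[Q,\rr_b]&=\rr_{\partial b}, & i(a)\circ\rr_b&=(-1)^{\abs a\abs b}\,i(\rho(b)a).
\end{align*}
Dually, $\rho'(b)$ is a derivation of $J$, and
\[
\rho'(ab)=i(a)\rho'(b),\qquad [d_J,\rho'(b)]=\rho'(\partial b),\qquad \rho'(b)\circ i=i\circ\rho(b).
\]
So we have a split extension. Finally, the fourth identity for $\rr_b$ with $a=1$ gives $\varepsilon\rr_b=0$. Hence $\rho'(b)$ kills $s(\A)$.
\end{proof}

We call this the \emph{jet extension} of $\delta$. By Lemma~\ref{Lem:rigid}(1), it is independent of the frame up to canonical isomorphism. The next theorem contains Theorem~\ref{Thm:B}.

\begin{Thm}\label{Thm:main}
The following are equivalent:
\begin{enumerate}
\item $\Kap(\delta)$ is isomorphic to an $L_\infty[1]$ $\A$-algebra;
\item the jet extension of $\delta$ is of Lie pair type;
\item $\delta$ is stably of Lie pair type.
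\end{enumerate}
\end{Thm}

\begin{proof}
Lemma~\ref{Lem:jets} gives (2)$\Rightarrow$(3).

(3)$\Rightarrow$(1). Let $(\A',\delta')$ be a split extension of Lie pair type. A $\delta$-connection on $\B$ extends by the Leibniz rule to a $\delta'$-connection on $\A'\otimes_\A\B$. The recursion for the brackets then shows that $\Kap(\delta')=\A'\otimes_\A\Kap(\delta)$. By Proposition~\ref{Prop:pair}, this algebra is isotopic to an $L_\infty[1]$ $\A'$-algebra. Now extend scalars along the left inverse $\A'\to\A$.

(1)$\Rightarrow$(2). Transport the $L_\infty[1]$ structure to $\B$ along the first component of the isomorphism. By Theorem~\ref{Thm:A}, there is then a frame $\D$, not necessarily symmetric, such that $Q=Q^\D$ is symmetric. We build the jet extension from this frame.

Let $J_n\subset J$ be the ideal of maps vanishing on words of length less than $n$. This filtration is multiplicative, complete in each degree and preserved by $d_J$. Moreover $J/J_1=\A$. Let $L$ be the dg Lie algebroid over $J$ of continuous derivations which kill $s(\A)$. The recursion in Lemma~\ref{Lem:rigid}(2) shows that $\rr_b$ increases length by at most one. Hence $\rho'$ is a morphism of dg $J$-modules $\B'\to L$.

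Since $Q$ descends to $S$, the subalgebra $P=\Hom_\A(S,\A)$ of $J$ is stable under $d_J$. Therefore
\[
K=\{X\in L: X(P)=0\}
\]
is a dg Lie subalgebroid. As $\B$ is finitely generated projective and $\K$ has characteristic zero, $P$ is topologically generated by $s(\A)$ and $\B^\vee$. So $K$ is the kernel of the restriction map
\[
\mathrm{res}:L\to\Hom_\A(\B^\vee,J)\cong J\otimes_s\B,
\]
where $\A$ acts on $J$ through $s$.

The composite $\mathrm{res}\circ\rho':J\otimes_i\B\to J\otimes_s\B$ is a map of finitely generated projective graded $J$-modules. Modulo $J_1$ it is the identity of $\B$, because $\rr_b(1)=b$. By completeness, $J_1$ lies in the graded Jacobson radical. Nakayama's lemma shows that the composite is bijective. Thus $\rho'$ is injective and $L=\rho'(\B')\oplus K$, as required.
\end{proof}

\subsection{Retracts and direct factors}\label{Sec:retracts}
Let $\B$ again have any rank, and let $Q=Q^\D$ with $\D=\D^\nabla$. The free Lie algebra $\Lie(\B)\subset T$ is the module of primitive elements of $\Delta$. For free $\B$ this is Friedrichs' theorem, and the projective case follows by passing to retracts. Hence $\Lie(\B)$ is stable under $Q$. It is projective as a graded module, and $\B$ is a dg submodule. For ordinary Leibniz algebras this complex is due to Pirashvili~\cite{Pir}. The extension
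\[
0\to\B\to\Lie(\B)\to\Lie(\B)/\B\to0
\]
splits as a sequence of graded modules. Its class is represented by $\sum_{n\geq2}\R_n$.

Let $F$ be the free graded Lie algebroid on the anchored module $\B$. It is defined by generators and relations, as in~\cite[Section 2]{KapFree}.

\begin{lem}\label{Lem:free}
The differential of $\B$ extends to make $F$ a dg Lie algebroid. There is an isomorphism of dg modules $F\cong(\Lie(\B),Q)$ which is the identity on $\B$.
\end{lem}

\begin{proof}
Filter $F$ by the $\A$-spans of brackets of at most $n$ elements of $\B$. Then $\gr F$ is a Lie $\A$-algebra generated by $\B$, so there is a surjection $\Lie(\B)\to\gr F$.

The coderivations of $(T,\Delta)$ having a symbol form a Lie algebroid. So $\D$ extends to a morphism $x\mapsto\D_x$ defined on $F$, and $\D_x(1)$ is primitive. If $x$ is an iterated bracket of elements of $\B$, then $\D_x(1)$ is the same bracket computed in $T$, plus shorter words. Thus $x\mapsto\D_x(1)$ is a filtered map $F\to\Lie(\B)$ whose associated graded map is left inverse to the surjection above. It is therefore bijective.

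In particular $x\mapsto\D_x$ is injective. By~\eqref{Eq:Kap}, its image is stable under $[Q,-]$, which defines the differential of $F$. Finally $[Q,\D_x](1)=Q(\D_x(1))$.
\end{proof}

\begin{prop}\label{Prop:split}
Let $L$ be a dg Lie algebroid which is projective as a graded module. For any decomposition $L=\B_1\oplus\B_2$ into dg modules, $\Kap(L)$ is isotopic to $\Kap(\B_1)\times\Kap(\B_2)$.
\end{prop}

\begin{proof}
By symmetry, it suffices to construct the map $Y^1$ of Corollary~\ref{Cor:product}. Let $\D$ be a frame on $\B_1$ compatible with $Q^1$. Extend it to a degree zero $\A$-linear map $Y:L\to\X(\B_1)$ whose symbol is the anchor and with $Y(\B_2)\subset\X_0(\B_1)$. For $k\in\B_2$ and $b\in\B_1$ put
\[
E(k,b)=[Y_k,\D_b]-Y_{[k,b]}\in\X(\B_1).
\]
This is $\A$-bilinear and has symbol zero. Add a map $\gamma_k$, $\A$-linear in $k\in\B_2$, to the coefficient of arity $n+1$ of $Y_k$. The coefficient of arity $n$ of $E(k,b)$ then changes by $\gamma_k(b,-)$, and the lower ones do not change. By induction on $n\geq0$ we can arrange $E=0$.

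Put $Z_x=[Q^1,Y_x]-Y_{\partial x}$ for $x\in L$. This operator is $\A$-linear, kills $1$, and is zero for $x\in\B_1$. Apply $[Q^1,-]$ to $E(k,b)=0$ and use $E(\partial k,b)=E(k,\partial b)=0$. The result is
\[
[Z_k,\D_b]=Z_{[k,b]}.
\]
Suppose that all $Z_x$ vanish on words of length at most $n$. Then $Z_k(\D_bw)=0$ for such words $w$, so all $Z_x$ vanish on words of length $n+1$. Hence $Z=0$, and $Y|_{\B_2}$ is the required morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
(1)$\Rightarrow$(4). The inclusion $\B\to L$ extends to a Lie algebroid morphism $F\to L$. It commutes with the differentials, since it does so on generators. Composing with $L\to\B$ gives a dg retraction $F\to\B$. Now use Lemma~\ref{Lem:free}.

(4)$\Rightarrow$(1) and (2). By Lemma~\ref{Lem:free}, $F=\B\oplus K$ as dg modules, and $F$ is projective. This is (1). The anchored module $F$ is of Lie pair type, with zero subalgebroid. So $\Kap(F)$ is isotopic to an $L_\infty[1]$ $\A$-algebra by Proposition~\ref{Prop:pair}. It is isotopic to $\Kap(\B)\times\Kap(K)$ by Proposition~\ref{Prop:split}.

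(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(4). Let $f:\Kap(\delta)\to W$ be a morphism to an $L_\infty[1]$ $\A$-algebra, with left inverse $g$. For $x\in\Lie(\B)$, the image of $\hat f(x)$ in $S(W)$ is primitive. In characteristic zero it therefore lies in $W$, and so it equals $f(x)$. Since the brackets of $W$ are symmetric, the morphism equation gives $f(Qx)=\partial f(x)$. Thus $g_1\circ f$ restricts to a dg retraction $\Lie(\B)\to\B$.
\end{proof}

\begin{Ex}
Let $\A$ be the Dolbeault algebra of a complex manifold $X$. The Dolbeault complex of a holomorphic Lie algebroid is a dg Lie algebroid over $\A$. Suppose that $T_X=E\oplus E'$ holomorphically. By Proposition~\ref{Prop:split}, the Kapranov algebra of $T_X$ is isotopic to the product of those of $E$ and $E'$, with no integrability assumption. If $E'$ is integrable, the factor belonging to $E$ is isotopic to an $L_\infty[1]$ $\A$-algebra by Proposition~\ref{Prop:pair}.
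\end{Ex}

\section{Examples}\label{Sec:examples}

We now prove Theorem~\ref{Thm:D}. In each example $\B$ has a finite basis, and $\nabla$ is the connection for which this basis is parallel. On basis elements the recursion becomes
\begin{equation}\label{Eq:basis}
\R_n(b_1,\dots,b_n)=(-1)^{\abs{b_1}+\dots+\abs{b_{n-1}}}\nabla_{b_1}\cdots\nabla_{b_{n-1}}\partial b_n.
\end{equation}
We use two elementary facts. Structures and morphisms can be reduced modulo any dg ideal of $\A$. If all brackets of arity less than $n$ vanish, then isotopies do not change the brackets of arity at most $n$.

Below, $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$. The last two examples exploit the known fact that the Cartan $3$-cocycle of a simple Lie algebra is the Leibniz coboundary of an invariant form (see~\cite{Pir,Roy}).

\subsection{No test of finite order suffices}
Let $n\geq2$ and $\A=\K[t_1,\dots,t_{n-1}]$, in degree zero. Let $\B$ have a basis $e_1,e_2,z$ of degrees $0,0,1$, with
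\[
\partial e_1=t_{n-1}z,\quad\partial e_2=\partial z=0,\qquad
\rho(e_1)=\sum_{m=1}^{n-2}t_m\pd{t_{m+1}},\quad\rho(e_2)=\pd{t_1},\quad\rho(z)=0.
\]
By~\eqref{Eq:basis}, the only nonzero brackets of basis elements are
\[
\R_m(e_1,\dots,e_1)=t_{n-m}z\quad(m<n),\qquad\R_n(e_2,e_1,\dots,e_1)=z.
\]
So $\R_1,\dots,\R_{n-1}$ are symmetric. Modulo $(t_1,\dots,t_{n-1})$ we have $\partial=0$, whereas $Q$ maps the Lie word $[\cdots[e_2,e_1],\dots,e_1]$ of length $n$ to $z$. Hence there is no dg retraction $\Lie(\B)\to\B$. With Theorem~\ref{Thm:C}, this proves Theorem~\ref{Thm:D}(1).

\subsection{The extension of the base is necessary}
Let $\A=\K[t,g,\theta^1,\theta^2,\theta^3,u]$, where $\abs t=\abs g=0$, $\abs{\theta^i}=1$ and $\abs u=4$. Put $d\theta^i=t\theta^j\theta^k$ and $dt=dg=du=0$, and let $\xi=t\pd g$.

Let $\B_1$ have a basis $e_1,e_2,e_3,z$ with $\abs{e_i}=-1$ and $\abs z=-2$, and set
\[
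\partial e_i=t(\theta^je_k-\theta^ke_j)+g\,\theta^j\theta^kz,\quad\partial z=0,\qquad\rho(e_i)=\pd{\theta^i},\quad\rho(z)=0.
\]
Let $\B_2$ have a basis of cocycles $x,y$ of degrees $-4,4$, with $\rho(x)=\pd u$ and $\rho(y)=u\xi$. Direct substitution shows that $\partial^2=0$ and $\rho(\partial b)=[d,\rho(b)]$. Put $\B=\B_1\oplus\B_2$.

\begin{prop}
The algebra $\Kap(\B)$ is isotopic to an $L_\infty[1]$ $\A$-algebra, but $\B$ is not of Lie pair type.
\end{prop}

\begin{proof}
By~\eqref{Eq:basis}, $\Kap(\B_2)$ has no higher brackets. The nonzero higher brackets of basis elements of $\B_1$ are alternating in the odd elements $e_i$ and are given by
\[
\R_2(e_i,e_j)=te_k+g\theta^kz,\qquad\R_3(e_1,e_2,e_3)=-gz.
\]
So both $\Kap(\B_1)$ and $\Kap(\B_2)$ are $L_\infty[1]$ $\A$-algebras.

Let $U$ be the symmetry of $\B_1$ with symbol $\pd u$ which kills the basis. Let $\Xi$ be the symmetry with symbol $\xi$ given by $\Xi e_i=-\theta^iz$ and $\Xi z=0$. Both commute with $\partial$. Indeed,
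\[
\Xi\partial e_i=-2t\theta^j\theta^kz+t\theta^j\theta^kz=\partial\,\Xi e_i.
\]
By Lemma~\ref{Lem:sym}, $Y^1_x=\widetilde U$ and $Y^1_y=u\widetilde\Xi$ define a dg morphism $\B_2\to\X_0(\B_1)$. The $\B_1$-connection on $\B_2$ with parallel basis defines a dg morphism $\B_1\to\X_0(\B_2)$. By Corollary~\ref{Cor:product}, $\Kap(\B)$ is isotopic to $\Kap(\B_1)\times\Kap(\B_2)$. This proves the first claim.

Suppose that $\B$ is of Lie pair type. Take symmetric $\D$ and $Q=Q^\D$ as in Proposition~\ref{Prop:pair}, and work in $\Y$. The element $[\D_x,\D_y]$ commutes with $Q$ and has symbol $\xi$. Its value $b$ at $1$ is therefore a cocycle of degree zero. Hence
\[
W=[\D_x,\D_y]-\D_b
\]
commutes with $Q$, kills $1$, and has symbol $\xi-\rho(b)$.

Let $I=(\theta^1,\theta^2,\theta^3,u)$ and $\Lambda=\A/I=\K[t,g]$. The module $\B/I\B$ is zero in degree zero, so $b\in I\B$. Thus $W$ can be reduced modulo $I$, and its symbol becomes $\xi$. From now on we compute modulo $I$.

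The structure $Q$ is isotopic to the product above. Hence $Q_1=0$, $Q_2(e_i,e_j)=te_k$ and $Q_2(z,-)=0$. For degree reasons $Q_3(e_1,e_2,e_3)=-cz$ with $c\in\Lambda$. Modulo $t$ the binary bracket vanishes as well, so
\[
c\equiv g\pmod t.
\]
Write $W_1e_l=\sum_r N_{rl}e_r$ and $W_1z=mz$, with coefficients in $\Lambda$. Evaluating $p[Q,W]=0$ on $e_ie_j$ gives $tN_{kk}=t(N_{ii}+N_{jj})$. Summing these three equations shows that $N$ has trace zero.

Now evaluate $pQW=pWQ$ on $e_1e_2e_3$. On the left, the terms with $W_1$ vanish because $N$ has trace zero. The terms with $W_2$ vanish because $W_2(e_i,e_j)\in\Lambda z$. On the right, $Q(e_1e_2e_3)=-cz$, because $e_ke_k=0$ in the symmetric algebra. Therefore $W_1(cz)=0$, that is,
\[
t\,\frac{\partial c}{\partial g}+mc=0.
\]
Reducing modulo $t$ shows that $m=tm'$ with $m'\in\Lambda$. So $\partial c/\partial g+m'c=0$. At $t=g=0$ this reads $1=0$, a contradiction.
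\end{proof}

This proves Theorem~\ref{Thm:D}(2).

\subsection{A direct factor which is not an $L_\infty[1]$ algebra}
Let $\A$ be freely generated by $\epsilon_+,\epsilon_-$ of degrees $1,-1$, by $\theta^i,\eta^i$ $(i=1,2,3)$ of degree $1$, by $x,y$ of degree $2$, and by $v$ of degree $4$. Put $\epsilon=\epsilon_+\epsilon_-$ and $h=\theta^1\theta^2\theta^3$. Define $d\epsilon_\pm=0$ and
\[
d\theta^i=\epsilon\theta^j\theta^k,\quad d\eta^i=\epsilon\eta^j\eta^k,\quad dx=\epsilon h,\quad dy=\epsilon\eta^1\eta^2\eta^3,\quad dv=\epsilon hy.
\]
Then $d^2=0$, because $\epsilon^2=0$. Let $L$ be the dg Lie algebroid of derivations of $\A$ which kill $\epsilon_\pm$. It has a basis consisting of the two cocycles $\pd x$ and $\pd y+x\pd v$, together with
\[
e_i=\pd{\theta^i}+\theta^i\pd x,\qquad e_i'=\pd{\eta^i}+\eta^i\pd y,\qquad z=\pd v.
\]
Evaluating on generators gives $\partial z=0$ and
\[
\partial e_i=\epsilon(\theta^je_k-\theta^ke_j)+\epsilon\,e_i(hy)\,z,\qquad
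\partial e'_i=\epsilon(\eta^je'_k-\eta^ke'_j)+\epsilon\,e'_i(hy)\,z.
\]
So the span $\B$ of the $e_i$, the $e_i'$ and $z$ is a dg direct summand of $L$.

\begin{prop}
The algebra $\Kap(\B)$ is not isomorphic to an $L_\infty[1]$ $\A$-algebra.
\end{prop}

\begin{proof}
Reduce modulo the dg ideal generated by all generators other than $\epsilon_\pm$. By~\eqref{Eq:basis}, only $\R_2$ and $\R_5$ survive, and both vanish when an argument is $z$. We have $\R_2=\epsilon\mu$, where
\[
\mu(e_i,e_j)=-\mu(e_j,e_i)=e_k,\qquad\mu(e'_i,e'_j)=-\mu(e'_j,e'_i)=e'_k,
\]
and $\mu$ is zero on all other pairs of basis elements. For $b_1,\dots,b_5$ among the $e_i$ and $e_i'$, the bracket $\R_5(b_1,\dots,b_5)$ is $\epsilon z$ times the constant $(b_1\circ\dots\circ b_5)(hy)$.

Suppose that $f$ is an isotopy to a symmetric structure $\{\ell_n\}$. All brackets are multiples of $\epsilon$, and $\epsilon\epsilon_\pm=0$. So the conjugated structure depends only on $f$ modulo $(\epsilon_+,\epsilon_-)$, and we may assume that $f$ is defined over $\K$. On words in the $e_i$ and $e'_i$, degrees then force $f_2=f_3=0$, and $f_4$ takes values in $\K z$. Also $\ell_1=0$ and $\ell_2=\R_2$. On such words of length five the morphism equation therefore reads
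\begin{equation}\label{Eq:five}
\ell_5=\R_5+\epsilon\,f_4\circ\hat\mu,
\end{equation}
where $\hat\mu$ is the coderivation with sole coefficient $\mu$.

By~\eqref{Eq:coder}, $C:=\hat\mu(e_1e_2e_3)=e_3e_3-e_1e_1-e_2e_2$. Define $C'$ in the same way from the $e'_i$, and put
\[
\zeta=C\,e'_1e'_2e'_3-e_1e_2e_3\,C'.
\]
Then $\hat\mu(\zeta)=CC'-CC'=0$. Moreover $\ell_5(\zeta)=0$, since $C$ and $C'$ vanish in the symmetric algebra. So~\eqref{Eq:five} gives $\R_5(\zeta)=0$.

On the other hand, $e_i\circ e_i=\pd x$ and $e'_i\circ e'_i=\pd y$. Thus $C$ and $C'$ act on $\A$ as $-\pd x$ and $-\pd y$. The first term of $\zeta$ contributes nothing, and
\[
\R_5(\zeta)=\epsilon\,(e_1\circ e_2\circ e_3)(h)\,z=-\epsilon z\neq0.
\]
This is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{Thm:D}.

\section{Open questions and remarks}\label{Sec:open}

Finite generation of $\B$ was needed only for the implication (1)$\Rightarrow$(2) of Theorem~\ref{Thm:main}. Theorems~\ref{Thm:A} and~\ref{Thm:C}, and the sufficiency in Theorem~\ref{Thm:B}, hold for projective modules of any rank. We have not treated the necessity in infinite rank, where the jet extension calls for completed tensor products, nor modules which admit no connection.

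The examples separating the three conditions of Definition~\ref{Def:types} use modules with generators in several degrees. We do not know whether the conditions remain distinct for anchored holomorphic vector bundles on a compact complex manifold. A case of particular interest is the derivation attached in~\cite{CLX} to a holomorphic bivector field. It is of Lie pair type when the bivector field is Poisson, and a geometric description of all bivector fields with this property would be useful.

\end{document}
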